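# A short direct proof of the Kohn–Shipman homogenization theorem for micro-resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohn and Shipman proved that a slab of two-dimensional micro-resonators scatters, as its period tends to zero, like a slab with an artificial magnetic permeability. We give a direct proof. Replacing the field by two averages per cell turns the resonator terms into a 2×2 form. Ohmic loss then gives uniform stability, and one residual estimate gives the effective equations, strong convergence of the fields, and convergence of the scattering data. No two-scale compactness is used and no subsequence is extracted. The uniqueness hypothesis of the original theorem turns out to hold automatically.

## 1. Introduction

### Previous results

Pendry, Holden, Robbins and Stewart [P] predicted that arrays of small conducting rings behave magnetically. Kohn and Shipman [KS] proved this for a two-dimensional model with period $\eta$ and surface conductivity of order $1/\eta$. Their main result, Theorem 7 of the arXiv version, identifies the two-scale limit of the field and the equations it satisfies. Their Theorems 8 and 9 add strong convergence and convergence of the reflection and transmission coefficients. All three assume that the homogenized problem has a unique solution.

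We know of no other proof of this theorem. For coercive conduction problems with the same interface condition, there are proofs by oscillating test functions [DM] and by unfolding and compactness [DLT]. There are also operator estimates in the whole space [CKS, §7.4]. The scattering problem has the further difficulty that its form is indefinite, so the solutions are not evidently bounded. In a related dielectric model, Ohlberger and Verfürth [OV] use absorption to prove stability of the homogenized equation.

### What is new

We prove Theorems 7–9 of [KS] together. The main new ingredient is a direct stability estimate for the *microscopic* problem, uniform in $\eta$. It shortens the argument as follows.

| In [KS] | Here |
|---|---|
| Normalize the solutions, then undo this using strong compactness and uniqueness of the limit | Three inequalities (Lemma 2) |
| Two-scale compactness [A] and identification of the limiting gradients | Not needed |
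| Two-scale convergence on surfaces [ADH] | Poincaré's inequality on one cell (Lemma 1) |
| Pass to the limit, then give a separate energy argument for strong convergence | One residual identity, (18) |

We also dispense with the uniqueness hypothesis and with the sign condition $\operatorname{Im}\sigma\le0$ of [KS]. For purely periodic coefficients we obtain the error bound $O(\sqrt\eta)$. Like [KS], we assume that the resonators have positive resistance.

The proof uses the Lax–Milgram lemma, the Poincaré and trace theorems on fixed Lipschitz domains, Fourier series and dominated convergence. Several devices are classical, and we prove what we need of them: cellwise extension [CS], the unfolding isometry [CDG], and approximate solutions built with a flux potential [JKO]. Testing with a modified function is in the spirit of T-coercivity [BCC]. The circuit interpretation comes from [P] and the formal analysis in [KS].

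## 2. Setting and theorem

Constants $c,C>0$ are independent of $\eta$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or $L^2(\Omega\times Y)$. The dot product is bilinear.

### The scattering problem

Let $Y=(0,1)^2$, and let $Y_i$ be a simply connected Lipschitz domain with closure in $Y$. Put $S=\partial Y_i$ and $Y_e=Y\setminus\overline{Y_i}$. Let $\chi_i,\chi_e$ be the indicator functions of $Y_i,Y_e$. Functions of $y$ are extended periodically, and the subscript $\#$ denotes periodicity. We write $\Phi^\eta(x)=\Phi(x,x/\eta)$.

One period of the slab is $\Omega=(0,\ell)\times(0,2\pi)$. As in [KS], $\eta$ runs through values for which $\Omega$ is tiled by cells $\eta(k+Y)$, $k\in\mathbb Z^2$. The scaled copies of $Y_i$ are the *resonators*, their boundaries form $S^\eta$, and the rest of $\Omega$ is the *matrix*.

Call $\Phi(x,y)$ a *coefficient* if it is bounded, continuous in $x$ and measurable in $y$. The data are a complex symmetric matrix coefficient $\varepsilon$ and scalar coefficients $\mu$ and $\sigma$, the last defined for $y\in S$. They satisfy
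$$\operatorname{Re}\varepsilon\ge cI,\quad \operatorname{Im}\varepsilon\ge0,\qquad \operatorname{Re}\mu\ge c,\quad\operatorname{Im}\mu\ge0,\qquad \operatorname{Re}\sigma\ge c .$$

Let $R$ be rotation by $\pi/2$, and put $\nabla^\perp=R\nabla$, $A=R^T\varepsilon^{-1}R$ and $\rho=1/\sigma$. Then $A$ and $\rho$ are coefficients, $\operatorname{Re}\rho\ge c$, and
$$\operatorname{Re}(A\xi\cdot\bar\xi)\ge c|\xi|^2,\qquad \operatorname{Im}(A\xi\cdot\bar\xi)\le0\qquad(\xi\in\mathbb C^2).\tag{1}$$
Indeed, $A\xi\cdot\bar\xi$ is the conjugate of $\varepsilon\zeta\cdot\bar\zeta$, where $\zeta=\varepsilon^{-1}R\xi$.

Fix $\omega,\varepsilon_0,\mu_0>0$ and $\kappa\in\mathbb R$. Let $H^1_\kappa\subset H^1(\Omega)$ and $V^\eta\subset H^1(\Omega\setminus S^\eta)$ be the subspaces defined by $v(x_1,2\pi)=e^{2\pi\mathrm i\kappa}v(x_1,0)$. For $v\in V^\eta$, the gradient is taken off $S^\eta$, the jump $[v]$ is the outer trace minus the inner trace, and $\|v\|_\eta^2=\|v\|^2+\|\nabla v\|^2$.

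Let $w_n^-$ and $w_n^+$ be the Fourier coefficients of the traces of $w$ on the faces $x_1=0$ and $x_1=\ell$, in the basis $e^{\mathrm i(n+\kappa)x_2}$. The trace theorem gives
$$\sum_{n,\pm}(1+|n|)\,|w_n^\pm|^2\le C\|w\|_{H^1}^2\qquad(w\in H^1_\kappa).\tag{2}$$

Let $\nu_n=(\varepsilon_0\mu_0\omega^2-(n+\kappa)^2)^{1/2}$, chosen in $[0,\infty)\cup\mathrm i(0,\infty)$. The incident wave is $h_{\rm inc}=e^{\mathrm i(n_0+\kappa)x_2+\mathrm i\nu_{n_0}x_1}$, with $\nu_{n_0}>0$. In the air, the outgoing condition determines the field from its traces:
$$h=\begin{cases}h_{\rm inc}+\sum_n(h_n^--\delta_{nn_0})\,e^{\mathrm i(n+\kappa)x_2-\mathrm i\nu_nx_1},&x_1<0,\\[2pt] \sum_nh_n^+\,e^{\mathrm i(n+\kappa)x_2+\mathrm i\nu_n(x_1-\ell)},&x_1>\ell.\end{cases}\tag{3}$$
The amplitudes of the propagating modes are the reflection and transmission coefficients. The corresponding Dirichlet-to-Neumann form and source are
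$$t(h,v)=-\frac{2\pi\mathrm i}{\varepsilon_0}\sum_{n,\pm}\nu_nh_n^\pm\overline{v_n^\pm},\qquad f(v)=-\frac{4\pi\mathrm i\nu_{n_0}}{\varepsilon_0}\,\overline{v_{n_0}^-}.$$
Both are bounded on $H^1_\kappa$ by (2), and $\operatorname{Re}t(v,v)\ge0\ge\operatorname{Im}t(v,v)$.

The scattering problem is to find $h^\eta\in V^\eta$ such that
$$a_\eta(h^\eta,v)=f(v)\qquad\text{for all }v\in V^\eta,\tag{4}$$
where
$$a_\eta(h,v)=\int_\Omega A^\eta\nabla h\cdot\nabla\bar v+t(h,v)-\omega^2\int_\Omega\mu^\eta h\bar v-\mathrm i\omega\eta\int_{S^\eta}\rho^\eta[h][\bar v]\,ds.$$

### The limit problem

By (1) and Lax–Milgram, there are unique mean-zero functions $N_j(x,\cdot)\in H^1_\#(Y_e)$, $j=1,2$, such that $N=(N_1,N_2)$ satisfies
$$\int_{Y_e}A\big(\xi+\nabla_y(N\cdot\xi)\big)\cdot\nabla\bar w\,dy=0\qquad(\xi\in\mathbb C^2,\ w\in H^1_\#(Y_e)).\tag{5}$$
The energy estimate and dominated convergence show that $x\mapsto N(x,\cdot)\in H^1$ is bounded and continuous. Define
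$$A^*\xi=\int_{Y_e}A\big(\xi+\nabla_y(N\cdot\xi)\big)\,dy$$
and
$$\mu_e=\int_{Y_e}\mu\,dy,\qquad\mu_i=\int_{Y_i}\mu\,dy,\qquad r=\int_S\rho\,ds.\tag{6}$$
These are bounded functions of $x$, and
$$\operatorname{Re}\mu_i\ge c,\qquad\operatorname{Re}r\ge c,\qquad\operatorname{Im}\mu_e\ge0,\qquad\operatorname{Im}\mu_i\ge0.\tag{7}$$
Set
$$m=\frac r{r-\mathrm i\omega\mu_i},\qquad\mu^*=\mu_e+m\mu_i,\qquad M=\chi_e+m\chi_i.\tag{8}$$
The denominator has real part at least $c$, so $M$ is a coefficient. The *homogenized problem* is to find $u\in H^1_\kappa$ with
$$a_0(u,w):=\int_\Omega\big(A^*\nabla u\cdot\nabla\bar w-\omega^2\mu^*u\bar w\big)+t(u,w)=f(w)\qquad(w\in H^1_\kappa).\tag{9}$$

For each $x$, define the *circuit form* on $\mathbb C^2$ by
$$Q(u,p;w,q)=\omega^2\mu_eu\bar w+\omega^2\mu_ip\bar q+\mathrm i\omega r\,(u-p)\overline{(w-q)}.\tag{10}$$
The *two-scale problem* asks for an exterior field $u\in H^1_\kappa$, an interior field $p\in L^2(\Omega)$ and a corrector $U\in L^2(\Omega;H^1_\#(Y_e)\oplus H^1(Y_i))$ such that
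$$\iint_{\Omega\times Y}A(\chi_e\nabla u+\nabla_yU)\cdot\overline{(\chi_e\nabla w+\nabla_yW)}+t(u,w)-\int_\Omega Q(u,p;w,q)=f(w)\tag{11}$$
for all $(w,q,W)$ in the same spaces.

### The notion of convergence

Let $x_\eta$ be the lower left corner of the cell containing $x$, and put $\mathcal Tg(x,y)=g(x_\eta+\eta y)$. A change of variables shows that $\mathcal T$ is an isometry from $L^2(\Omega)$ into $L^2(\Omega\times Y)$. Write
$$g_\eta\rightsquigarrow g\qquad\text{if}\qquad\|\mathcal Tg_\eta-g\|\to0.$$
Two sequences with the same limit therefore differ by $o(1)$ in $L^2(\Omega)$. We use two rules.

* **(R1)** If $\Phi$ is a coefficient and $g_\eta\rightsquigarrow g$, then $\Phi^\eta g_\eta\rightsquigarrow\Phi g$. This holds because $\mathcal T\Phi^\eta=\Phi(x_\eta+\eta y,y)\to\Phi$ pointwise and boundedly.
* **(R2)** If $g_\eta\to g$ in $L^2(\Omega)$, then $g_\eta\rightsquigarrow g$. For a fixed bounded continuous function this follows from (R1). The general case follows by density and isometry.

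Since $\int g_\eta\Phi^\eta=\iint\mathcal Tg_\eta\,\mathcal T\Phi^\eta$, two-scale convergence of a bounded sequence is weak convergence of $\mathcal Tg_\eta$. Hence $\rightsquigarrow$ is exactly the *strong two-scale convergence* of [KS], that is, two-scale convergence together with convergence of norms. We call $\Phi$ *admissible* if $\Phi^\eta$ is well defined and $\Phi^\eta\rightsquigarrow\Phi$.

**Theorem.**

**(a)** *We have $\operatorname{Im}\mu^*\ge c$, and (9) has a unique solution. A triple $(u,p,U)$ solves (11) if and only if $u$ solves (9), $p=mu$, and $\nabla_yU=\chi_e\nabla_y(N\cdot\nabla u)$.*

**(b)** *For all small $\eta$, problem (4) has a unique solution, and $\|h^\eta\|_\eta\le C$.*

**(c)** *Let $u$ solve (9). As $\eta\to0$,*
$$h^\eta\rightsquigarrow Mu,\qquad\nabla h^\eta\rightsquigarrow D:=\chi_e\big(\nabla u+\nabla_y(N\cdot\nabla u)\big).$$
*Thus the two-scale limits are given by the solution of (11). Moreover $\|h^\eta-M^\eta u\|\to0$, and $\|\nabla h^\eta-D^\eta\|\to0$ whenever $D$ is admissible.*

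**(d)** *Extend $h^\eta$ and $u$ by (3). Then $h^\eta\to u$ in $H^1$ on bounded parts of the air, and all reflection and transmission coefficients converge.*

Section 4 matches this statement with the wording of [KS].

## 3. Proof

### Step 1. The limit problem

The number
$$\frac1{m\mu_i}=\frac1{\mu_i}-\frac{\mathrm i\omega}r$$
is bounded, and its imaginary part is at most $-c$ by (7). Hence $\operatorname{Im}\mu^*\ge\operatorname{Im}(m\mu_i)\ge c$.

For $\xi\in\mathbb C^2$, put $g=(y+N)\cdot\xi$. By (5), $A^*\xi\cdot\bar\xi=\int_{Y_e}A\nabla_yg\cdot\nabla_y\bar g$. Each $\xi_j$ is the difference of the means of $g$ on two opposite sides of $Y$. The trace and Poincaré inequalities therefore give $|\xi|\le C\|\nabla_yg\|_{L^2(Y_e)}$. So $A^*$ satisfies (1), and
$$-\operatorname{Im}a_0(w,w)\ge c\|w\|^2,\qquad\operatorname{Re}a_0(w,w)\ge c\|\nabla w\|^2-C\|w\|^2 .$$
Thus $|a_0(w,w)|\ge c\|w\|^2_{H^1}$, and (9) is uniquely solvable by Lax–Milgram.

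The definition of $m$ says that $\mathrm i\omega r(1-m)=\omega^2\mu_im$. Consequently
$$Q(u,mu;w,q)=\omega^2\mu^*u\bar w,\qquad Q(u,p;0,q)=\mathrm i\omega(r-\mathrm i\omega\mu_i)(p-mu)\bar q.\tag{12}$$

Now test (11) with one component at a time. The tests $(0,0,W)$ give the cell problem (5) in $Y_e$ and a homogeneous Neumann problem in $Y_i$. They are equivalent to $\nabla_yU=\chi_e\nabla_y(N\cdot\nabla u)$. By (12), the tests $(0,q,0)$ are equivalent to $p=mu$. Given these two relations, the tests $(w,0,0)$ are exactly (9), by (12) and the definition of $A^*$. This proves (a).

### Step 2. Two numbers per cell

For $v\in V^\eta$, let $v_e$ and $v_i$ be the functions on $\Omega$ that are constant on each whole cell and equal there to the mean of $v$ outside and inside the resonator, respectively. Then $\|v_e\|+\|v_i\|\le C\|v\|$. Let $\tilde v\in H^1_\kappa$ equal $v$ in the matrix and be harmonic in each resonator.

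Define cellwise constants $\mu_{e,\eta},\mu_{i,\eta},r_\eta$ by evaluating the integrands of (6) at $(x_\eta+\eta y,y)$. Use them in (8) and (10) to define $m_\eta$, $\mu^*_\eta$ and $Q_\eta$. These quantities are uniformly bounded and satisfy (7) and (12). By dominated convergence, $m_\eta\to m$ and $\mu^*_\eta\to\mu^*$ pointwise. Put
$$b_\eta(z,v)=\int_\Omega A^\eta\nabla z\cdot\nabla\bar v+t(z,v)-\int_\Omega Q_\eta(z_e,z_i;v_e,v_i).$$

**Lemma 1.** *For $z,v\in V^\eta$,*
$$\|v-\chi_e^\eta v_e-\chi_i^\eta v_i\|+\sqrt\eta\,\big\|[v]-(v_e-v_i)\big\|_{L^2(S^\eta)}+\|\tilde v-v_e\|+\eta\|\nabla\tilde v\|\le C\eta\|\nabla v\|,\tag{13}$$
$$|a_\eta(z,v)-b_\eta(z,v)|\le C\eta\,\|z\|_\eta\|v\|_\eta.\tag{14}$$
*In particular $\|\tilde v\|_{H^1}\le C\|v\|_\eta$.*

*Proof.* Consider first a single cell with $\eta=1$. By the trace theorem, the left side of (13) is a continuous seminorm on $H^1(Y_e)\oplus H^1(Y_i)$. It is unchanged when a constant is added to $v$ on either component. Poincaré's inequality on the connected domains $Y_e$ and $Y_i$ therefore bounds it by $C\|\nabla v\|$. Rescaling, squaring and summing over cells gives (13).

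In the last two terms of $a_\eta(z,v)$, replace $v$ by $\chi_e^\eta v_e+\chi_i^\eta v_i$ and $[v]$ by $v_e-v_i$, and do the same for $z$. The result is exactly $b_\eta(z,v)$. A cellwise constant $g$ satisfies $\eta\|g\|^2_{L^2(S^\eta)}=|S|\,\|g\|^2$, so (13) and Cauchy–Schwarz give (14). ∎

### Step 3. Stability

The idea is that ohmic loss controls the current $v_i-v_e$, and by Faraday's law the current controls the field $v_i$ inside the ring.

**Lemma 2.** *For small $\eta$, the form $a_\eta$ defines an isomorphism of $V^\eta$ onto its antidual, and*
$$\|v\|_\eta\le C\sup_{\|w\|_\eta=1}|a_\eta(v,w)|.\tag{15}$$

*Proof.* Let $v^\sharp=\chi_i^\eta v_i\in V^\eta$. This function vanishes in the matrix and has zero gradient, so $\|v^\sharp\|_\eta\le\|v\|$ and
$$b_\eta(v,v^\sharp)=-\omega^2\int_\Omega\mu_{i,\eta}|v_i|^2+\mathrm i\omega\int_\Omega r_\eta(v_e-v_i)\bar v_i.$$
Using (1), (7) and the signs of $t(v,v)$, we obtain
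$$\begin{aligned}
c\|v_e-v_i\|^2&\le-\operatorname{Im}b_\eta(v,v),\\
c\|v_i\|^2&\le|b_\eta(v,v^\sharp)|+C\|v_e-v_i\|\,\|v_i\|,\\
c\|\nabla v\|^2&\le\operatorname{Re}b_\eta(v,v)+C\big(\|v_e\|^2+\|v_i\|^2\big).
\end{aligned}$$
Read in order, these inequalities control $v_e-v_i$, then $v_i$ and $v_e$, then $\nabla v$. By (13) they also control $\|v\|$. With (14), this gives
$$\|v\|_\eta^2\le C\big(|b_\eta(v,v)|+|b_\eta(v,v^\sharp)|\big)\le C\big(|a_\eta(v,v)|+|a_\eta(v,v^\sharp)|\big)+C\eta\|v\|_\eta^2.$$
For small $\eta$ the last term is absorbed, which proves (15). So the operator is injective with closed range.

The second of the three inequalities holds equally with $b_\eta(v^\sharp,v)$ in place of $b_\eta(v,v^\sharp)$. Hence $a_\eta(\cdot,v)=0$ implies $v=0$, and the range is dense. ∎

Since $|f(v)|=|f(\tilde v)|\le C\|v\|_\eta$, part (b) follows.

### Step 4. An approximate solution

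**Lemma 3.** *For each $\Phi\in L^2(\Omega;H^1_\#(Y))$ there are $\phi_\eta\in H^1_0(\Omega)$ with $\|\phi_\eta\|\to0$ and $\nabla\phi_\eta\rightsquigarrow\nabla_y\Phi$.*

*Proof.* If $\Phi$ is smooth and compactly supported in $x$, take $\phi_\eta=\eta\Phi^\eta$ and apply (R1). Such $\Phi$ are dense. The quantity
$$\inf_{\phi\in H^1_0(\Omega)}\big(\|\phi\|+\|\mathcal T\nabla\phi-\nabla_y\Phi\|\big)$$
is 1-Lipschitz in $\Phi$ for every $\eta$. It tends to zero on a dense set, hence for every $\Phi$. ∎

Let $u$ solve (9). We apply Lemma 3 twice.

First, extend $N$ harmonically into $Y_i$, and let $\phi_\eta$ be the sequence given by $\Phi=N\cdot\nabla u$.

Second, consider $F=AD-A^*\nabla u\in L^2(\Omega\times Y)^2$, with Fourier coefficients $F_k(x)$ in $y$. The definition of $A^*$ gives $F_0=0$, and (5) gives $k\cdot F_k=0$. Therefore
$$AD-A^*\nabla u=\nabla_y^\perp\Psi,\qquad\Psi=\sum_{k\ne0}\frac{F_k\cdot Rk}{2\pi\mathrm i|k|^2}\,e^{2\pi\mathrm ik\cdot y}\in L^2(\Omega;H^1_\#(Y)).$$
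Let $\psi_\eta$ be the sequence given by $\Psi$.

Define $z=z^\eta\in V^\eta$ by
$$z=u+\phi_\eta\quad\text{in the matrix},\qquad z=m_\eta z_e\quad\text{in the resonators}.$$
This is not circular, since $z_e$ depends only on the values in the matrix. Indeed, $z_e$ is the mean of $\mathcal T(u+\phi_\eta)$ over $y\in Y_e$, so $z_e\to u$ in $L^2(\Omega)$ by (R2). It follows that $m_\eta z_e\to mu$ and $\mu_\eta^*z_e\to\mu^*u$ in $L^2(\Omega)$. Rules (R1) and (R2) now give
$$z\rightsquigarrow Mu,\qquad\nabla z=\chi_e^\eta(\nabla u+\nabla\phi_\eta)\rightsquigarrow D.\tag{16}$$
In particular $\|z\|_\eta\le C$. The same rules, together with the choice of $\Psi$, give
$$\|A^\eta\nabla z-A^*\nabla u-\nabla^\perp\psi_\eta\|\to0.\tag{17}$$

### Step 5. The residual

Let $v\in V^\eta$. The gradient of $z$ vanishes in the resonators, $v=\tilde v$ in the matrix, and $z=u$ on the faces. Since $z_i=m_\eta z_e$, identity (12) gives
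$$b_\eta(z,v)=\int_\Omega A^\eta\nabla z\cdot\nabla\bar{\tilde v}+t(u,\tilde v)-\omega^2\int_\Omega\mu_\eta^*z_e\bar v_e.$$
Subtract $f(v)=f(\tilde v)=a_0(u,\tilde v)$. We also have $\int_\Omega\nabla^\perp\psi_\eta\cdot\nabla\bar{\tilde v}=0$, because $\psi_\eta\in H_0^1(\Omega)$. Hence
$$\begin{aligned}b_\eta(z,v)-f(v)={}&\int_\Omega\big(A^\eta\nabla z-A^*\nabla u-\nabla^\perp\psi_\eta\big)\cdot\nabla\bar{\tilde v}\\&-\omega^2\int_\Omega(\mu_\eta^*z_e-\mu^*u)\,\bar v_e+\omega^2\int_\Omega\mu^*u\,\overline{(\tilde v-v_e)}.\end{aligned}\tag{18}$$

Each term is $o(1)\|v\|_\eta$, uniformly in $v$. For the first, use (17) and (13). For the second, use $\mu_\eta^*z_e\to\mu^*u$. For the third, use (13).

By (14), the same bound holds for $a_\eta(z,v)-f(v)=a_\eta(z-h^\eta,v)$. Lemma 2 therefore gives
$$\|h^\eta-z\|_\eta\to0.$$
Together with (16), this proves the two limits in (c). The norm statements follow because $M^\eta u\rightsquigarrow Mu$ and, for admissible $D$, $D^\eta\rightsquigarrow D$.

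Finally, $z=u$ on the faces. Applying (2) to the extension of $h^\eta-z$ from Lemma 1 gives
$$\sum_{n,\pm}(1+|n|)\,\big|(h^\eta)_n^\pm-u_n^\pm\big|^2\le C\|h^\eta-z\|_\eta^2\to0.$$
Thus all amplitudes in (3) converge. Since $-\mathrm i\nu_n\sim|n|$, this sum also controls the squared $H^1$ norm of $h^\eta-u$ on any bounded part of the air. This proves (d) and completes the proof. ∎

## 4. Correspondence with the statements in [KS]

**Maxwell notation.** The fields $h_{\rm e}^0$ and $h_{\rm i}^0$ of [KS] are our $u$ and $p=mu$, and $(\varepsilon^*)^{-1}=RA^*R^T$. By (c) and (R1), the electric field satisfies
$$E^\eta=(\mathrm i\omega\varepsilon^\eta)^{-1}\nabla^\perp h^\eta\rightsquigarrow E^0=(\mathrm i\omega)^{-1}RAD.$$
So $E^0=0$ in $Y_i$, and $E_{\rm av}=\int_YE^0\,dy=(\mathrm i\omega\varepsilon^*)^{-1}\nabla^\perp u$. With these substitutions, (9) is their homogenized Maxwell system.

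**Artificial boundaries.** In [KS] the Dirichlet-to-Neumann condition is imposed at a distance from the slab. In the air, each Fourier mode of the scattered field solves $g''+\nu_n^2g=0$. The outgoing condition $g'=\pm\mathrm i\nu_ng$ holds at one point exactly when it holds at all points. So their problem is equivalent to (4) with (3). The term $t$ appears in their Problem 2 but is omitted from the limit equations as printed in the arXiv version. We have restored it.

**The interior corrector.** Inside the resonator, [KS] write the limiting gradient as $\nabla h_{\rm i}^0+\nabla_yh_{\rm i}^1$. This is our $\nabla_yU$ with $U=h_{\rm i}^1+y\cdot\nabla h_{\rm i}^0$, and likewise for test functions. This substitution turns (11) into their formula whenever $mu\in H^1(\Omega)$. Our form also covers the case where $m$ is merely continuous and $mu\notin H^1(\Omega)$.

**Admissibility.** The expression $D(x,x/\eta)$ in their Theorem 8 restricts an $L^2$ function to a null set. Their proof accordingly invokes its admissibility, which we have made explicit in (c). The convergence $\nabla h^\eta\rightsquigarrow D$ needs no such condition. Neither does the corrector formula
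$$\|\nabla h^\eta-\mathcal T^*D\|\le\|\mathcal T\nabla h^\eta-D\|\to0,$$
in which $\mathcal T^*D(x)$ is the mean of $D(\cdot,x/\eta)$ over the cell containing $x$.

**Large cells.** Part (b) excludes finitely many $\eta$, which do not affect the limit. For these a solution still exists, by the standard argument of [BS, KS]. The form $a_\eta$ is coercive up to a compact perturbation. If $a_\eta(\cdot,v)=0$, then $\operatorname{Im}a_\eta(v,v)=0$, which forces $v^-_{n_0}=0$ and hence $f(v)=0$. The Fredholm alternative gives a solution.

## 5. A rate of convergence

**Corollary.** *If $\varepsilon,\mu,\sigma$ do not depend on $x$, then for small $\eta$*
$$\|h^\eta-M^\eta u\|+\|\nabla h^\eta-D^\eta\|\le C\sqrt\eta,$$
*and the reflection and transmission coefficients converge at least at this rate.*

*Proof.* Now $A^*$, $m_\eta=m$ and $\mu^*_\eta=\mu^*$ are constant. The Fourier modes in (9) decouple, so $u=e^{\mathrm i(n_0+\kappa)x_2}g(x_1)$, where $g$ solves an ordinary differential equation with constant coefficients. Thus $u$ is smooth on $\overline\Omega$.

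The functions $\Phi$ and $\Psi$ of Step 4 both have the form $\sum_j\partial_ju(x)\,w_j(y)$ with $w_j\in H^1_\#(Y)$. In place of Lemma 3, take
$$\phi_\eta=\eta\theta\Phi^\eta,\qquad\psi_\eta=\eta\theta\Psi^\eta,\qquad\theta=\min\{1,\operatorname{dist}(x,\partial\Omega)/\eta\}.$$
We have $\eta|\nabla\theta|\le1$, and $\theta=1$ outside the boundary cells, whose total area is $O(\eta)$. Hence $\|\phi_\eta\|=O(\eta)$ and $\|\nabla\phi_\eta-(\nabla_y\Phi)^\eta\|=O(\sqrt\eta)$, and likewise for $\psi_\eta$.

It follows that $\|z_e-u\|$ and $\|z-M^\eta u\|$ are $O(\eta)$, while $\|\nabla z-D^\eta\|$ and the norm in (17) are $O(\sqrt\eta)$. Step 5 then gives $\|h^\eta-z\|_\eta\le C\sqrt\eta$, which proves both assertions. ∎
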